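# Exact tail bounds under generalized equilibrium domination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson and Peköz proved tail bounds for a random variable that dominates its $(\alpha,\beta)$-generalized equilibrium transform. For $\alpha\ne\beta$ their upper tail bound has order $t^\alpha e^{-pt^\beta}$, and they left open whether the order $t^{\alpha-\beta}e^{-pt^\beta}$ can be achieved. We prove that it can, and we find the best constant. More strongly, we determine the exact worst-case upper and lower tail probabilities for all $\alpha,\beta,p$ and every $t>0$.

## 1. Introduction

Fix $\alpha,\beta>0$ and $p\in(0,1]$. Let $X\ge0$ satisfy $0<\mathbf EX^\beta<\infty$, and put
$$a=\alpha/\beta,\qquad \mu=(\mathbf EX^\beta/a)^{1/\beta}.$$
Let $X^{(\beta)}$ have the power-biased law, given by $\mathbf Ef(X^{(\beta)})=\mathbf E[X^\beta f(X)]/\mathbf EX^\beta$. The *generalized equilibrium transform* of Peköz, Röllin and Ross [PRR] is $X^*=VX^{(\beta)}$, where $V$ is independent of $X^{(\beta)}$ and has density $\alpha v^{\alpha-1}$ on $[0,1]$.

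Throughout, $G$ is a gamma variable with density $u^{a-1}e^{-u}/\Gamma(a)$. The generalized gamma variable $G^{1/\beta}$ is a fixed point of the transform and has $\mu=1$. We write
$$\gamma(a,x)=\int_0^xu^{a-1}e^{-u}\,du,\qquad \Gamma(a,x)=\Gamma(a)-\gamma(a,x).$$

Johnson and Peköz [JP] introduced the conditions
$$p\,\mathbf P[X^*>r]\le \mathbf P[X>r]\quad\text{for all } r\ge0, \tag{U$_p$}$$
$$p\,\mathbf P[X\le r]\le \mathbf P[X^*\le r]\quad\text{for all } r\ge0. \tag{L$_p$}$$
For $p=1$, both say that $X$ stochastically dominates $X^*$. They verified this for statistics of preferential attachment graphs, random walks, random trees and branching processes.

### Previously known results

**Upper tail.** The main theorem of [JP], their Theorem 3, says that (U$_p$) implies
$$\mathbf P[X\ge\mu t]\le\begin{cases}t^\alpha e^{2-pt^\beta},&\alpha\ne\beta,\ t\ge1,\\ e^{1-pt^\beta},&\alpha=\beta,\ t>0.\end{cases}\tag{1}$$
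The case $\alpha=\beta=p=1$ is the NBUE class of reliability theory. There the bound and its sharpness are due to Brown [B1, B2].

For $\alpha\neq\beta$, [JP, §2.4] raises the problem of reaching order $t^{\alpha-\beta}e^{-pt^\beta}$ and explains why moment bounds cannot do so. For the urn models behind their applications, [JP, §3] reports that explicit moment formulas give order $t^{\alpha-\beta/2}e^{-t^\beta}$.

**Lower tail.** Theorem 4 of [JP] states that (L$_p$) implies
$$\mathbf P[X\le\mu t]\le \frac{a^{1-a}t^\alpha}{ap-t^\beta}\qquad(t^\beta<ap),\tag{2}$$
with the better bound $t^\alpha/p$ when $a=1$. The NBUE case goes back to Marshall and Proschan [MP].

The proof of (2) uses Jensen's inequality in a way that requires $a\le1$, and the statement fails without this restriction. For example, take $\alpha=2$, $\beta=p=1$, $X=G$ and $t=1/2$. The left side is $1-\frac32e^{-1/2}>0.09$, while the right side is $1/12$.

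I know of no later improvement of (1) or (2).

### New results

For $x\ge a$ define
$$s=s(x)=x\Bigl(1-\frac ax\Bigr)^{1/a},\qquad Q_a(x)=\frac1{1+x^{1-a}e^{s}\gamma(a,s)}.$$

**Theorem 1 (exact upper tail).** For every $t>0$, the maximum of $\mathbf P[X\ge\mu t]$ over all $X$ satisfying (U$_p$) exists and equals
$$\begin{cases}\min(1,\,at^{-\beta}),& pt^\beta\le a,\\ p\,Q_a(pt^\beta),& pt^\beta\ge a.\end{cases}$$

Since $Q_1(x)=e^{1-x}$, this recovers Brown's theorem. It also improves (1) by a factor $p$ when $\alpha=\beta$ and $pt^\beta\ge1$. The next theorem settles the problem raised in [JP].

**Theorem 2 (best constants).**

(a) If (U$_p$) holds and $pt^\beta\ge a$, then
$$\mathbf P[X\ge\mu t]\le C_a\,p^a\,t^{\alpha-\beta}e^{-pt^\beta},\qquad C_a=\begin{cases}e/\Gamma(a),&a\le1,\\ a^{1-a}e^a,&a\ge1.\end{cases}$$
The constant $C_a$ is best possible for every $\alpha,\beta,p$, and $C_a<4$ for all $a$.

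(b) For fixed $a$, as $x\to\infty$,
$$\frac{Q_a(x)}{\mathbf P[G\ge x]}=e\Bigl(1+\frac{1-a}{2x}+O(x^{-2})\Bigr).$$

(c) If $a\ge1$, (U$_p$) holds and $pt^\beta\ge a$, then
$$\mathbf P[X\ge\mu t]\le e\,p\,\mathbf P[G\ge pt^\beta].$$
The constant $e$ is best possible, and the inequality fails for every $a<1$.

**Theorem 3 (exact lower tail).** Let $t>0$, $x=t^\beta/p$ and $m=a/p$. The supremum of $\mathbf P[X\le\mu t]$ over all $X$ satisfying (L$_p$) is $1$ if $x\ge a$. If $x<a$, it equals
$$\frac{x^a}{\int_0^\infty u(x+u)^{a-1}e^{-u}\,du}\quad\text{for }a\ge1,\qquad\qquad \frac{z-m}{z-x}\quad\text{for }a<1,$$
where $z$ is the unique solution in $(m,\infty)$ of
$$(z-m)z^{a-1}=\frac{(m-x)x^a}{a-x}.\tag{3}$$
In particular, (L$_p$) implies that for all $t>0$,
$$\mathbf P[X\le\mu t]\le\begin{cases}\dfrac{t^\alpha}{p^a\,\Gamma(a+1)},&a\ge1,\\[2ex] \dfrac{t^\alpha}{p\,a^a},&a<1,\end{cases}\tag{4}$$
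and both constants are best possible.

**Method.** After rescaling, the hypotheses are linear in the law of $X$. We test them against monotone functions built from solutions of the gamma Stein equation, and then construct laws for which equality holds. This is the classical duality method for Chebyshev-type inequalities. Stein's method is combined with stochastic orderings in other settings in [DLU]. The proofs of Theorems 1–3 are self-contained.

## 2. Reduction to a linear problem

For locally bounded Borel $f$ on $[0,\infty)$, set $Tf(0)=0$ and
$$Tf(y)=y^{1-a}\int_0^yu^{a-1}f(u)\,du=y\int_0^1v^{a-1}f(vy)\,dv\qquad(y>0).\tag{5}$$
In particular $T1(y)=y/a$.

For a probability measure $\nu$ on $[0,\infty)$ with finite mean, define a measure $\hat\nu$ by $\int f\,d\hat\nu=\int Tf\,d\nu$. Its total mass is the mean of $\nu$ divided by $a$. By Fubini's theorem,
$$\hat\nu(du)=u^{a-1}\Bigl(\int_{(u,\infty)}y^{1-a}\,\nu(dy)\Bigr)du.\tag{6}$$

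Let $\lambda>0$, and let $\nu$ be the law of $W=\lambda(X/\mu)^\beta$. Then $\mathbf EW=\lambda a$. Every law on $[0,\infty)$ with this mean arises in this way, by taking $X=W^{1/\beta}$. Since $V^\beta$ has density $av^{a-1}$, for bounded $f$ we have
$$\mathbf Ef\bigl(\lambda(X^*/\mu)^\beta\bigr)=\frac1{\mathbf EW}\,\mathbf E\Bigl[W\int_0^1av^{a-1}f(vW)\,dv\Bigr]=\frac1\lambda\int f\,d\hat\nu .$$
Hence, with $\lambda=p$, condition (U$_p$) is equivalent to
$$\hat\nu(r,\infty)\le\nu(r,\infty)\quad\text{for all }r\ge0.\tag{U}$$
With $\lambda=1/p$, condition (L$_p$) is equivalent to
$$\nu[0,r]\le\hat\nu[0,r]\quad\text{for all }r\ge0.\tag{L}$$

**Lemma 4.** Let $W$ have law $\nu$.

1. Each of (U) and (L) is preserved under finite mixtures.
2. The point mass $\delta_z$ satisfies (U) if $0\le z\le a$, and satisfies (L) if $z\ge a$.
3. Under (U), $\mathbf E\,Tf(W)\le\mathbf Ef(W)$ for every bounded, continuous, nondecreasing $f$ with $f(0)=0$.
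4. Under (L), $\mathbf Ef(W)\le\mathbf E\,Tf(W)$ for every bounded nonincreasing $f\ge0$.

*Proof.* The map $\nu\mapsto\hat\nu$ is linear, and $\hat\delta_z$ has mass $z/a$ carried by $[0,z]$. This gives parts 1 and 2.

For the rest, write $f=\int_0^\infty\mathbf 1\{f>h\}\,dh$. In part 3, each nonempty set $\{f>h\}$ has the form $(r,\infty)$. In part 4, it is an increasing union of intervals $[0,r]$. Apply (U) or (L) and integrate in $h$. ∎

We use the two functions
$$A(y)=y^{1-a}e^y\gamma(a,y)=y\int_0^1v^{a-1}e^{(1-v)y}\,dv,$$
$$B(y)=y^{1-a}e^y\Gamma(a,y)=\int_0^\infty(1+u/y)^{a-1}e^{-u}\,du.$$
The function $A$ is continuous and increasing on $[0,\infty)$, with $A(0)=0$. If $a\ge1$, then $B$ is nonincreasing on $(0,\infty)$ and $B\ge1$. Differentiation gives
$$(y^{a-1}A)'=y^{a-1}(A+1),\qquad (y^{a-1}B)'=y^{a-1}(B-1).\tag{7}$$
In particular, $T(1+A)=A$.

## 3. Proof of Theorem 1

Put $x=pt^\beta$. By Section 2, we must maximize $\mathbf P[W\ge x]$ over laws that satisfy (U) and have mean $pa$.

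**The case $x\le a$.** Markov's inequality gives the bound $\min(1,pa/x)=\min(1,at^{-\beta})$. Let $z=\max(x,pa)\le a$. The law $(pa/z)\delta_z+(1-pa/z)\delta_0$ has mean $pa$, satisfies (U) by Lemma 4, and attains the bound.

**The upper bound for $x>a$.** The number $s=s(x)$ lies in $(0,x)$ and satisfies
$$x^a-s^a=ax^{a-1}.\tag{8}$$
Define
$$f(y)=A(\min(y,s)),\qquad \Phi=T(1+f)-f.$$
Since $T(1+A)=A$, we have $\Phi=0$ on $[0,s]$. On $[s,\infty)$ the function $f$ is constant, and $T(1+f)$ is nondecreasing by the last expression in (5). So $\Phi$ is nonnegative and nondecreasing.

By (7) and (8),
$$\begin{aligned}\Phi(x)&=x^{1-a}\Bigl(s^{a-1}A(s)+(1+A(s))\frac{x^a-s^a}a\Bigr)-A(s)\\&=1+x^{1-a}e^s\gamma(a,s)=\frac1{Q_a(x)}.\end{aligned}$$
By Lemma 4(3),
$$\mathbf E\Phi(W)=\frac{\mathbf EW}a+\mathbf E\,Tf(W)-\mathbf Ef(W)\le p.$$
Markov's inequality now gives $\mathbf P[W\ge x]\le pQ_a(x)$.

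**Attainment for $x>a$.** Let $D=\gamma(a,s)+x^{a-1}e^{-s}$, and define the probability measure
$$\nu_x(du)=D^{-1}\Bigl(u^{a-1}e^{-u}\mathbf 1_{(0,s)}(u)\,du+x^{a-1}e^{-s}\,\delta_x(du)\Bigr).$$
Its atom at $x$ has mass $Q_a(x)$. By (6),
$$\hat\nu_x(du)=D^{-1}u^{a-1}e^{-\min(u,s)}\mathbf 1_{(0,x)}(u)\,du.$$
Thus $\hat\nu_x$ agrees with $\nu_x$ on $(0,s)$. By (8), its mass on $[s,x)$ is $D^{-1}x^{a-1}e^{-s}=\nu_x\{x\}$.

So $\hat\nu_x$ is obtained from $\nu_x$ by spreading the atom at $x$ to the left. It follows that $\nu_x$ satisfies (U). It also follows that $\hat\nu_x$ has total mass one, so $\nu_x$ has mean $a$.

The mixture $p\nu_x+(1-p)\delta_0$ therefore satisfies (U), has mean $pa$, and gives mass $pQ_a(x)$ to $[x,\infty)$. ∎

## 4. Proof of Theorem 2

### Part (a)

For $x\ge a$ put
$$\rho(x)=\frac{x^{a-1}e^{-x}}{Q_a(x)}=x^{a-1}e^{-x}+e^{s-x}\gamma(a,s).$$
By Theorem 1, the best constant in (a) is $1/\inf_{x\ge a}\rho(x)$. We show that $\rho$ is monotone.

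Differentiating (8) for $x>a$ gives $s^{a-1}s'=x^{a-1}-(a-1)x^{a-2}$. Hence $(x^{a-1}e^{-x})'=-e^{-x}s^{a-1}s'$, which cancels the term obtained by differentiating $\gamma(a,s)$. We are left with
$$\rho'(x)=(s'-1)\,e^{s-x}\gamma(a,s).$$
With $\theta=(a-1)/a$ and $w=a/x\in(0,1)$, we have
$$s'=\frac{1-\theta w}{(1-w)^\theta}.$$
By Bernoulli's inequality, $s'\ge1$ if $0\le\theta<1$, and $s'\le1$ if $\theta\le0$. So $\rho$ is nondecreasing for $a\ge1$ and nonincreasing for $a\le1$.

At the left endpoint, $\rho(a)=a^{a-1}e^{-a}$. As $x\to\infty$, we have $s=x-1+\frac{1-a}{2x}+O(x^{-2})$, and therefore
$$\rho(x)=\frac{\Gamma(a)}e\Bigl(1+\frac{1-a}{2x}+O(x^{-2})\Bigr).\tag{9}$$
This proves that $1/\inf\rho=C_a$.

For $a\le1$ we have $\Gamma(a)\ge1$, so $C_a\le e$. For $a\ge1$, the inequality $\log a\ge2(a-1)/(a+1)$ gives
$$\log C_a\le a-\frac{2(a-1)^2}{a+1}=7-(a+1)-\frac8{a+1}\le7-4\sqrt2<\log4 .$$

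### Part (b)

We have $\mathbf P[G\ge x]=x^{a-1}e^{-x}B(x)/\Gamma(a)$, so the ratio in (b) equals $\Gamma(a)/(\rho(x)B(x))$. Now use (9) and $B(x)=1+(a-1)/x+O(x^{-2})$.

### Part (c)

We first prove a convex comparison. For $a=p=1$ it is the classical fact that an NBUE law lies below the exponential law of the same mean in the convex order.

**Proposition 5.** Suppose that $a\ge1$ and (U$_p$) holds, and let $W=p(X/\mu)^\beta$. Then
$$\mathbf E(W-c)_+\le p\,\mathbf E(G-c)_+\qquad\text{for all }c\ge0.$$
In particular, if $p=1$, then $(X/\mu)^\beta$ lies below $G$ in the convex order.

*Proof.* Equality holds at $c=0$. For $c>0$, let $m_+=\mathbf E(G-c)_+$ and $m_-=\mathbf E(c-G)_+$. Integration by parts gives
$$\Gamma(a)m_+=(a-c)\Gamma(a,c)+c^ae^{-c},\qquad \Gamma(a)m_-=(c-a)\gamma(a,c)+c^ae^{-c}.$$
Hence
$$m_+-m_-=a-c,\qquad m_+A(c)+m_-B(c)=c.\tag{10}$$
Define
$$F(y)=\begin{cases}m_+(1+A(y)),&y\le c,\\ a-m_-(B(y)-1),&y>c,\end{cases}\qquad H(y)=\begin{cases}m_+A(y),&y\le c,\\ y-m_-B(y),&y>c.\end{cases}$$
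By (10), both functions are continuous at $c$, and $H(y)-F(y)=(y-c)_+-m_+$. By (7), $(y^{a-1}H)'=y^{a-1}F$ for $y\ne c$, so $TF=H$.

Since $a\ge1$, the function $F$ is nondecreasing and bounded. So Lemma 4(3) applies to $f=F-m_+$, for which
$$Tf(y)-f(y)=(y-c)_+-m_+y/a.$$
This gives $\mathbf E(W-c)_+\le m_+\mathbf EW/a=pm_+$.

When $p=1$, the means of $W$ and $G$ agree. The inequality is then an equality for $c\le0$, and the convex ordering follows. ∎

To pass to tails we use an argument of Kemperman [SW, p. 797]; see also Pinelis [P].

Let $a\ge1$ and $S(u)=\mathbf P[G>u]$. The hazard rate of $G$ is $1/B$ on $(0,\infty)$, which is nondecreasing, so $\log S$ is concave on $\mathbb R$. Fix $x\ge a$ and put $b=B(x)$. Then $S(u)\le S(x)e^{-(u-x)/b}$ for all real $u$.

Apply Proposition 5 with $p=1$ to a variable $W$ that attains the maximum in Theorem 1. This gives
$$Q_a(x)=\mathbf P[W\ge x]\le\frac{\mathbf E(W-x+b)_+}b\le\frac1b\int_{x-b}^\infty S(u)\,du\le e\,S(x).$$
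Together with Theorem 1, this proves the inequality in (c). The optimality of $e$ and the failure for $a<1$ both follow from (b), because the bound in Theorem 1 is attained. ∎

## 5. Proof of Theorem 3

By Section 2, we must find the supremum of $q=\mathbf P[W\le x]$ over laws that satisfy (L) and have mean $m=a/p\ge a$.

We first note how to raise the mean. If $\nu$ satisfies (L) and has mean $a$, then for $0<\varepsilon<1$ the law
$$(1-\varepsilon)\nu+\varepsilon\,\delta_{a+(m-a)/\varepsilon}\tag{11}$$
has mean $m$, and satisfies (L) by Lemma 4. So the supremum is at least $\nu[0,x]$. Taking $\nu=\delta_a$ settles the case $x\ge a$. From now on, $0<x<a$.

### The case $a\ge1$

Let $N(x)=\int_0^\infty u(x+u)^{a-1}e^{-u}\,du$. Writing $u=(x+u)-x$ and integrating by parts gives
$$N(x)=x^a+(a-x)x^{a-1}B(x).\tag{12}$$
Define
$$f(y)=\begin{cases}aB(x)/x,&y\le x,\\ B(y)-1,&y>x.\end{cases}$$
This function is bounded, nonnegative and nonincreasing, because $a\ge1$ and $x<a$.

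For $y\le x$ we have $Tf(y)=yB(x)/x$. For $y>x$, (7) gives $Tf(y)=B(y)$. So $f-Tf\ge(a-x)B(x)/x$ on $[0,x]$, and $f-Tf=-1$ on $(x,\infty)$. Lemma 4(4) yields
$$q\,\frac{(a-x)B(x)}x-(1-q)\le0.$$
By (12), this says $q\le x^a/N(x)$.

For sharpness, let
$$\nu(du)=D^{-1}\Bigl(\frac{x^ae^{-x}}{a-x}\,\delta_x(du)+u^{a-1}e^{-u}\mathbf 1_{(x,\infty)}(u)\,du\Bigr),$$
where $D$ makes $\nu$ a probability measure. By (12), $\nu\{x\}=x^a/N(x)$.

By (6), $\hat\nu$ agrees with $\nu$ on $(x,\infty)$. On $(0,x)$ it has density $D^{-1}au^{a-1}e^{-x}/(a-x)$, which integrates to $\nu\{x\}$. So $\hat\nu$ is again obtained by spreading the atom to the left. Hence $\nu$ satisfies (L) and has mean $a$, and (11) shows that the supremum is $x^a/N(x)$.

Finally, $N$ is continuous and nondecreasing, with $N(0)=\Gamma(a+1)$ and $N(a)=a^a$. This gives (4) for $x<a$. For $x\ge a$, the right side of (4) is at least $N(a)/N(0)\ge1$. Letting $x\downarrow0$ shows that the constant is best possible.

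### The case $a<1$

The left side of (3) increases strictly from $0$ to $\infty$ on $[m,\infty)$, so $z$ exists and is unique. Put
$$q_*=\frac{z-m}{z-x},\qquad \nu_*=q_*\delta_x+(1-q_*)\delta_z .$$
Then $\nu_*$ has mean $m$, and (3) can be rewritten as
$$aq_*=q_*x+(1-q_*)x^az^{1-a}.\tag{13}$$

Let $\psi(y)=\min(y,\,x^ay^{1-a})=a\,T\mathbf 1_{[0,x]}(y)$. Equation (13) says that $\hat\nu_*[0,x]=q_*$. Also $\hat\nu_*[0,z]=m/a\ge1$. The distribution function of $\nu_*$ increases only at $x$ and $z$, so $\nu_*$ satisfies (L). Thus the value $q_*$ is attained.

For the upper bound, let $\tau$ be the tangent line at $z$ to the concave function $y\mapsto x^ay^{1-a}$. Then $\tau\ge\psi$, and $d:=\tau(x)-x\ge0$. The slope of $\tau$ is $(1-a)(x/z)^a<1$, so $\tau(y)-y\ge d$ for $y\le x$. Consequently
$$\psi(y)\le\tau(y)-d\,\mathbf 1\{y\le x\}\qquad(y\ge0),$$
with equality at $y=x$ and $y=z$.

For any admissible $W$, condition (L) at $r=x$ now gives
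$$aq\le\mathbf E\psi(W)\le\tau(m)-dq.$$
Both inequalities are equalities for $\nu_*$. Therefore $q\le\tau(m)/(a+d)=q_*$.

To prove (4), note that for every $x>0$, condition (L) and Jensen's inequality give
$$aq\le x^a\,\mathbf EW^{1-a}\le x^am^{1-a}.$$
This is $q\le t^\alpha/(pa^a)$. As $x\downarrow0$, (3) gives $z\to m$, and then (13) gives $q_*\sim x^am^{1-a}/a$. So the constant is best possible. ∎

## 6. Applications

### Graphs, trees and walks

Theorem 5 of [JP] shows that $X$ stochastically dominates $X^*$ in each of the following cases.

| $X$ | $(\alpha,\beta)$ |
|---|---|
| Total weight of a seed of initial weight $w$ in their preferential attachment graph with $l$ edges per new vertex | $(w,\,l+1)$ |
| Size of the subtree spanned by the root and $k$ random leaves of a uniform binary plane tree | $(2k,\,2)$ |
| Number $L_n$ of visits to $0$ by simple random walk up to time $n$ | $(1,\,2)$ |
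| Number of visits to $0$ by a random walk bridge | $(2,\,2)$ |

So Theorems 1–3 apply with $p=1$. For every size of the model,
$$\mathbf P[X\ge\mu t]\le Q_a(t^\beta)\le C_a\,t^{\alpha-\beta}e^{-t^\beta}\qquad(t^\beta\ge a).$$
For example,
$$\mathbf P\Bigl[L_n\ge u\sqrt{\mathbf EL_n^2}\Bigr]\le e\sqrt{2/\pi}\;u^{-1}e^{-u^2/2}\qquad(u\ge1).$$

For $\alpha\ne\beta$, this gains a factor of order $t^\beta$ over (1), and of order $t^{\beta/2}$ over the moment bound. In these models $X/\mu$ converges in law to $G^{1/\beta}$ [PRR]. By Theorem 2(b), no bound that is uniform in the size of the model can improve on $Q_a(t^\beta)$ by more than a factor $e+o(1)$ as $t\to\infty$.

### Zero-bias domination

Let $\xi$ have mean zero and variance $\sigma^2\in(0,\infty)$. Its zero-bias transform $\xi^{\mathrm z}$ satisfies $\sigma^2\mathbf P[\xi^{\mathrm z}>r]=\mathbf E[\xi(\xi-r)_+]$. For $k>0$, consider the condition
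$$\sigma^2\,\mathbf P[\xi^{\mathrm z}>r]\le k^2\,\mathbf P[\xi>r].\tag{14}$$
Arenas-Velilla and Joly [AJ], extending Goldstein and Işlak [GI], showed that if (14) holds for all real $r$, then $\mathbf P[\xi\ge ku]\le e^{-u^2/2}$ for $u\ge0$. Our results supply the missing Gaussian factor $1/u$.

**Corollary 6.** If (14) holds for all $r\ge0$, then $\mathbf E\xi_+^2\le k^2$, and for $u\ge1$,
$$\mathbf P[\xi\ge ku]\le\frac{\mathbf E\xi_+^2}{k^2}\;e\sqrt{\frac2\pi}\;\frac{e^{-u^2/2}}u .$$

*Proof.* Take $X=\xi_+$ and $(\alpha,\beta)=(1,2)$. For $r\ge0$ we have $\mathbf P[X^*>r]=\mathbf E[\xi(\xi-r)_+]/\mathbf E\xi_+^2$. So (14) is (U$_p$) with $p=\mathbf E\xi_+^2/k^2$, and the case $r=0$ shows that $p\le1$. Since $\mu^2=2pk^2$, the claim is Theorem 2(a) with $pt^2=u^2/2$. ∎

### A limit on the branching process application

Let $(Z_n)$ be a Galton–Watson process and let $m_n=\mathbf E[Z_n\mid Z_n>0]$. Theorem 7 of [JP] gives
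$$\mathbf P[Z_n\ge tm_n\mid Z_n>0]\le e^{1-t}$$
when the offspring law, conditioned to be positive, has increasing failure rate. In [JP, §4.4] the authors ask whether it is enough for this conditioned law to be NBUE. It is not, as the following example shows.

Let $M=10+\eta J$, where $\eta$ is Bernoulli$(10^{-3})$ and $J$ is an independent geometric variable on $\{1,2,\dots\}$ with mean $10$. Then $\mathbf E[M-j\mid M>j]$ equals $\mathbf EM-j$ for integers $0\le j<10$, and equals $10$ for integers $j\ge10$. It never exceeds $\mathbf EM=10.01$, so $M$ is NBUE.

Let the number of offspring be $0$ with probability $2/3$, and a copy of $M$ otherwise. Its generating function $g$ satisfies $g(r)\ge\frac23+\frac13r^{10}$ for $r\ge1$, and $g(r)=\infty$ for $r\ge10/9$. For $\theta=\frac1{10}\log\frac43$ we get $g(e^\theta)\ge10/9$, and hence
$$\mathbf Ee^{\theta Z_2}=g(g(e^\theta))=\infty.$$
On the other hand,
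$$m_2\le\frac{(10.01/3)^2}{\frac13\bigl(1-(2/3)^{10}\bigr)}<34<\frac1\theta .$$
A bound $\mathbf P[Z_2\ge tm_2\mid Z_2>0]\le Ce^{-t}$ for all $t$ would therefore make $\mathbf Ee^{\theta Z_2}$ finite. So no such bound holds, for any constant $C$.
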